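\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tR}{\tilde{R}}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}

\title{On Grothendieck's conjecture for a class of\\ ramified regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be an unramified regular local ring and $G$ a reductive group scheme
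over $A$. We prove that generically trivial $G$-torsors are trivial over
the local rings of $A[u,v]/(uv-f)$, for every non-zero $f\in A$.
This gives Grothendieck's conjecture on principal homogeneous spaces for a
class of ramified regular local rings of arbitrary dimension,
for groups of every type and in every residue characteristic.
\end{abstract}

\section{Introduction}

Let $R$ be a regular local ring with field of fractions $K$ and
let $G$ be a reductive group scheme over $R$.
The conjecture of Grothendieck and Serre \cite{Gr}, \cite{Se} predicts that
the map
$$
H^1_{et}(R,G)\to H^1_{et}(K,G)
$$
has trivial kernel.
In \cite{OPZ} a norm principle was used to verify it for spinor
groups over rings containing an infinite field of characteristic
different from $2$.
It is now known for all $G$ when $R$ contains a field \cite{FP}, \cite{Pa}
and, by a recent theorem of Liu \cite{Li} that follows \cite{CF},
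whenever $R$ is unramified.
There remain the ramified rings, those of mixed characteristic $(0,p)$ with
$p\in\m_R^2$.
Over these the conjecture is known for tori \cite{CS},
in dimension one \cite{Ni}, \cite{Gu1} (hence for henselian $R$),
for quasi-split groups in dimension two \cite{Gu2},
and for special orthogonal groups when $2$ is invertible \cite{Tu}.

In this article we prove the conjecture for the local rings of
$A[u,v]/(uv-f)$, where $A$ is unramified and $f\neq 0$ is arbitrary,
and for all reductive groups whose generic fibre comes from a reductive
group scheme over $A$ (see Theorem~\ref{groth}).
A typical example is
$$
R=\big(\zz[u,v,z_1,\dots,z_n]/(p-uv-g(z))\big)_{(u,v,z_1,\dots,z_n)},
\qquad g\in(z_1,\dots,z_n)^2 .
$$
There is no condition on $p$, on $n$, on the singularities of $g$, or on
the type and the isotropy of the group.
We know of no earlier result that covers even the split group $E_8$ over
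these rings for $n\geq 1$.
As an application we show that generically trivial torsors on an isotropic
quadric, however degenerate, are locally trivial (see Corollary~\ref{quadric}).

We do not prove the conjecture in full. The ring must be a Zariski
localization of $A[u,v]/(uv-f)$, and the group must come from $A$;
the role of these hypotheses is explained in \ref{limits}.

The proof uses neither transfers nor a presentation lemma.
We regard $R$ as the local ring at the node of a conic over $A$ and
deform $uv=f$ to $uv=f+\tau$. The total space of this deformation is
unramified, and we show that a generically trivial torsor lifts to a
generically trivial torsor on it (see Theorem~\ref{lift}).
The torsor need not extend to the whole conic. The point is that its
singularities lie in the smooth locus, where the deformation is locally
constant, so that they can be carried along unchanged.
The gluing is formal patching as in \cite{Ha}; for its use with torsors on
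curves compare \cite{GPS}.
The passage to a projective line goes back to
\cite{Oj} and \cite{CO}, and the last step is an appeal to Liu's theorem.

Section~\ref{prelim} collects the results we quote and three lemmas.
The Lifting Theorem occupies Section~\ref{lifting}, and Grothendieck's
conjecture is deduced from it in Section~\ref{grothconj}.

\section{Preliminary Lemmas}\label{prelim}

\begin{ntt}
Torsors are right torsors for the \'etale topology.
We call a Noetherian semi-local ring {\it admissible} if it is flat and
geometrically regular over a field or a Dedekind domain.
Admissible rings are regular, and unramified regular local rings are
admissible.
A semi-local ring of a smooth scheme over an admissible ring is admissible.
We shall use the following three results.
\end{ntt}

\begin{thm}[{\cite[Theorem 1.2]{Li}}]\label{liu}
Let $G$ be a reductive group scheme over an admissible ring.
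Then every generically trivial $G$-torsor over this ring is trivial.
\end{thm}

\begin{thm}[{\cite[Theorem 3.5]{CF}}]\label{sect}
Let $G$ be a reductive group scheme over a semi-local ring $B$ and let $P$
be a $G$-torsor over $\pp^1_B$. Then $s^*P\cong s'^*P$ for all
$s,s'\in\pp^1(B)$.
\end{thm}

\begin{thm}[{\cite[Theorem 2.1.6]{BC}}]\label{hensel}
Let $B$ be a Noetherian ring which is $\tau$-adically complete for some
$\tau\in B$, and let $G$ be a smooth affine group scheme over $B$.
Then every $G$-torsor over $B/\tau B$ lifts to $B$.
\end{thm}

In the situation of Theorem~\ref{hensel}, every isomorphism between the
reductions of two $G$-torsors over $B$ lifts as well, because the scheme of
isomorphisms is smooth and affine over $B$.

\begin{lem}\label{line}
Let $G$ be a reductive group over a field $F$ and let $P$ be a $G$-torsor
over $\pp^1_F$. If $P$ is trivial at one $F$-point, then it is trivial at
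the generic point.
\end{lem}

\begin{proof}
Extend scalars to $F(t)$ and apply Theorem~\ref{sect} to the given point
and to the point $t$.
\end{proof}

\begin{ntt}\label{datum}
We need to describe torsors by coherent sheaves, in a way which still makes
sense where the torsor is not defined.
Let $A$ be a regular local ring and $G$ a reductive group scheme over $A$.
By \cite[3.2]{Th} we may fix a closed embedding $G\subset SL_n$.
Then $G$ is closed in the affine space $M_n$ of $n\times n$-matrices.
Choose $d$ such that the ideal of $G$ in $A[M_n]$ is generated by the
$A$-module $J$ of its elements of degree at most $d$.
The module $J$ is finitely generated. Since $G$ is flat, $J$ is stable under
left translations by $G$.

A {\it datum} on a Noetherian $A$-scheme $Y$ is a triple
$\cD=(\cF,\cJ,\lambda)$ consisting of two coherent sheaves and a
homomorphism
$$
\lambda:\cJ\to\bigoplus_{i=0}^d\sym^i(\cF^{\oplus n}).
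$$
Let $S(\cD)$ be the closed subscheme of $\spec\sym(\cF^{\oplus n})$ whose
ideal is generated by the image of $\lambda$.
The group $GL_n$ acts on the right on $\spec\sym(\cF^{\oplus n})$ through the
$n$ summands.
We say that $\cD$ is {\it good} if $S(\cD)$ is stable under $G$ and is
a $G$-torsor over $Y$.
The formation of $S(\cD)$ commutes with base change, and goodness can be
tested after a faithfully flat quasi-compact base change.

A $G$-torsor $P$ over $Y$ determines a datum $\cD(P)$: twist by $P$ the
dual of the standard representation, the module $J$, and the inclusion of
$J$ into the polynomials of degree at most $d$.
The twist of $G\subset M_n$ is $P\subset P\times^GM_n$. Hence $\cD(P)$ is good
and $S(\cD(P))=P$.
The datum $\cD(P)$ is functorial in $P$ and commutes with base change.
\end{ntt}

\begin{lem}\label{extend}
Let $Y$ be a Noetherian scheme flat over $A$ and let $P$ be a $G$-torsor over
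an open subset $Y'\subset Y$. Then $\cD(P)$ extends to a datum on $Y$.
\end{lem}

\begin{proof}
Write $\cD(P)=(\cF,\cJ,\lambda)$. By flatness $\lambda$ is injective.
Extend $\cF$ to a coherent sheaf $\bar\cF$ on $Y$, and then extend $\cJ$ to
a coherent subsheaf of $\bigoplus_{i\leq d}\sym^i(\bar\cF^{\oplus n})$.
Both extensions exist by \cite[I.9.4.7--9.4.8]{EGA}.
\end{proof}

\begin{ntt}\label{rings}
Let $(A,\m)$ be a regular local ring and let $f\in\m$. Put $\tA=A[[\tau]]$ and
$$
R=\big(A[u,v]/(uv-f)\big)_{(\m,u,v)},\qquad
\tR=\big(\tA[u,v]/(uv-f-\tau)\big)_{(\m,\tau,u,v)} .
$$
Thus $R=\tR/\tau\tR$.
\end{ntt}

\begin{lem}\label{admis}
The ring $\tR$ is regular. If $A$ is admissible, then so is $\tR$.
\end{lem}

\begin{proof}
The ring $\tA[u,v]_{(\m,\tau,u,v)}$ is regular, and $uv-f-\tau$ does not lie in
the square of its maximal ideal. So $\tR$ is regular.

Assume that $A$ is admissible. If $A$ contains a field, then $\tR$ is
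geometrically regular over its prime field.
Otherwise $A$ is flat and geometrically regular over a discrete valuation
ring $V$ of mixed characteristic, which it dominates.
Let $\kappa$ be the residue field of $V$.
The ring $\tR$ is flat over $A$, hence over $V$.
Its generic fibre is regular and of characteristic zero, hence geometrically
regular.
Let $\kappa'/\kappa$ be a finite purely inseparable extension.
Then $A'=A\otimes_V\kappa'$ is a regular local ring, and
$\tR\otimes_V\kappa'$ is the ring obtained from $A'$ and the image of $f$ by
the construction of \ref{rings}.
It is regular by the first assertion.
Thus the closed fibre is geometrically regular too.
\end{proof}

\section{The Lifting Theorem}\label{lifting}

\begin{ntt}
Throughout this section $(A,\m)$ is a regular local ring, $f\in\m$ is
non-zero, and $G$ is a reductive group scheme over $A$.
The rings $\tA$, $R$ and $\tR$ are those of \ref{rings}.
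We write $k=A/\m$, $F_0=\Frac A$ and $F=\Frac\tA$.
Consider the conics
$$
C=\{X_1X_2=fX_0^2\}\subset\pp^2_A,\qquad
\tC=\{X_1X_2=(f+\tau)X_0^2\}\subset\pp^2_{\tA}.
$$
They are flat over $A$ and $\tA$, and their generic fibres are isomorphic to
$\pp^1_{F_0}$ and $\pp^1_F$. Hence they are integral.
The conic $C$ is the divisor $\tau=0$ in $\tC$, and it is smooth over $A$
outside the locus $X_1=X_2=0$.
The common closed fibre $C_k$ consists of two lines meeting at the point
$o=(1:0:0)$. With $u=X_1/X_0$ and $v=X_2/X_0$ we have
$$
R=\cO_{C,o},\qquad \tR=\cO_{\tC,o}.
$$
\end{ntt}

Our aim in this section is the following result.

\begin{thm}\label{lift}
Let $E$ be a generically trivial $G$-torsor over $R$.
Then there is a generically trivial $G$-torsor $\tilde E$ over $\tR$ whose
reduction modulo $\tau$ is isomorphic to $E$.
\end{thm}

Two lemmas prepare the proof. The first one spreads $E$ over most of $C$.

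\begin{lem}\label{spread}
There exist homogeneous polynomials $\varphi,\psi\in A[X_0,X_1,X_2]$ of
positive degree, a closed subset $T\subset C$, a $G$-torsor $P$ over
$C\smallsetminus T$, a non-zero element $a\in A$ and a section
$\sigma\in C(A)$ such that the affine open subsets
$$
U=C\cap\{\varphi\neq0\},\qquad W=C\cap\{\psi\neq0\}
$$
satisfy the following conditions:
\begin{enumerate}
\item[\rm (i)] $C=U\cup W$, $o\in W$, and $U$ is smooth over $A$;
\item[\rm (ii)] $T\cap W=\emptyset$, and $a$ vanishes at every point of $T$;
\item[\rm (iii)] the restriction of $P$ to $\spec R$ is isomorphic to $E$;
\item[\rm (iv)] $\sigma$ factors through $U$, and the pull-back of $P$ to the
generic point of $\sigma$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\psi$ such that $o\in W$ and $E$ extends to a $G$-torsor over $W$.
This torsor has a section over a non-empty open subset $W'\subset W$.
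Let $Z$ be the closure of $W\smallsetminus W'$ in $C$, and put
$T=Z\smallsetminus W$.
The open subsets $W$ and $C\smallsetminus Z$ cover $C\smallsetminus T$ and
meet in $W'$.
Gluing our torsor with the trivial torsor over $C\smallsetminus Z$, we get a
torsor $P$ over $C\smallsetminus T$ which satisfies (iii) and is trivial
outside $Z$.

We claim that $T$ does not meet the generic fibre $C_{F_0}$.
Suppose that $t\in T\cap C_{F_0}$. Then $t$ is a specialization of a point
$w\in W\smallsetminus W'$, and $w$ also lies in $C_{F_0}$.
Since $w\neq t$ and $C_{F_0}$ is an integral curve, $w$ is the generic point
of $C$. But that point lies in $W'$, a contradiction.
As $C$ is proper over $A$, the image of $T$ in $\spec A$ is therefore a proper
closed subset. Take for $a$ any non-zero element vanishing on it.
This gives (ii).

For $b\in A$ the point $(b:1:fb^2)$ is a section of $C$ lying in the
locus $X_1\neq 0$. Different values of $b$ give different points of $C_{F_0}$.
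The ring $A$ is infinite and $Z\cap C_{F_0}$ is finite, so one of these
sections has its generic point outside $Z$. Call it $\sigma$.

Since $W$ contains $o$, it contains the generic points of both lines of
$C_k$. Hence the set
$$
\Sigma=(C_k\smallsetminus W)\cup\{\sigma(\m)\}
$$
is finite, and it does not contain $o$.
By graded prime avoidance there is a homogeneous $\varphi$ in the ideal
$(X_1,X_2)$ which vanishes at no point of $\Sigma$.
Then $U$ is smooth over $A$, and $U\cup W$ contains $C_k$.
Since $A$ is local and $C$ is proper, $U\cup W=C$.
Finally, $U$ contains the closed point of $\sigma$, hence all of $\sigma$.
This proves (i) and (iv).
\end{proof}

\begin{ntt}
Let $\tilde U$ and $\tilde W$ be the affine open subsets of $\tC$ defined by
$\varphi\neq0$ and $\psi\neq0$.
Denote by $B_U$, $B_W$ and $B_{UW}$ the $\tau$-adic completions of the
coordinate rings of $\tilde U$, $\tilde W$ and $\tilde U\cap\tilde W$.
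Modulo $\tau$ they become the coordinate rings of $U$, $W$ and $U\cap W$.
\end{ntt}

\begin{lem}\label{cover}
\begin{enumerate}
\item[\rm (i)] The morphism $\spec B_U\sqcup\spec B_W\to\tC$ is faithfully flat.
\item[\rm (ii)] There is an isomorphism of $\tA$-algebras
$\cO(U)[[\tau]]\cong B_U$ which is the identity modulo $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The morphism is flat, because completions of Noetherian rings are flat.
Its image is thus stable under generization, and it contains $U\cup W=C$.
Every point of $\tC$ specializes to a point of $C_k$, since $\tC$ is proper
over the local ring $\tA$. So the morphism is surjective.

(ii) Since $U$ is smooth over $A$ and $B_U$ is complete, the identity of
$\cO(U)$ lifts to an $A$-homomorphism $\cO(U)\to B_U$.
It extends by continuity to an $\tA$-homomorphism $\cO(U)[[\tau]]\to B_U$.
Both rings are $\tau$-adically complete, and $\tau$ is a non-zero-divisor in
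both, because $\tC$ is flat over $\tA$.
The homomorphism is an isomorphism modulo $\tau$, hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Fix an isomorphism as in Lemma~\ref{cover}(ii), and let
$$
\rho:\spec B_U\to U
$$
be the resulting morphism of $A$-schemes.

We first construct a datum on each of the two pieces.
By Lemma~\ref{extend} the datum $\cD(P)$ extends to a datum $\cD$ on $C$. Put
$$
\cD_U=\rho^*(\cD|_U).
$$
By Theorem~\ref{hensel} the torsor $P|_W$ lifts to a $G$-torsor $P_W$ over
$B_W$. Put
$$
\cD_W=\cD(P_W).
$$

Next we glue. The open subset $U\cap W$ of $U$ is obtained by inverting the
function $e=\psi^{\deg\varphi}/\varphi^{\deg\psi}$.
The image of $\rho^*e$ in $B_{UW}$ is a unit modulo $\tau$, hence a unit.
Thus the composite
$$
\rho':\spec B_{UW}\to\spec B_U\to U
$$
factors through $U\cap W$, which is disjoint from $T$.
Consequently the pull-back of $\cD_U$ to $B_{UW}$ is $\cD(\rho'^*P)$.
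The torsors $\rho'^*P$ and $P_W\otimes_{B_W}B_{UW}$ both reduce to
$P|_{U\cap W}$ modulo $\tau$, so they are isomorphic.
An isomorphism between them identifies the pull-backs of $\cD_U$ and $\cD_W$
to $B_{UW}$.

The formal completion of $\tC$ along $\tau=0$ is covered by the formal spectra
of $B_U$ and $B_W$, and their intersection is the formal spectrum of $B_{UW}$.
We have therefore obtained, on this formal scheme, two coherent sheaves and a
homomorphism as in \ref{datum}.
By Grothendieck's existence theorem \cite[III.5.1.4]{EGA}, completion is an
equivalence between coherent sheaves on $\tC$ and on its formal completion,
and it commutes with symmetric powers.
Hence there is a datum $\tilde\cD$ on $\tC$ whose pull-backs to $\spec B_U$ and
$\spec B_W$ are $\cD_U$ and $\cD_W$. Put $\tilde P=S(\tilde\cD)$.

The datum $\cD_W$ is good. The local homomorphism from $\tR$ to the
localization of $B_W$ at $o$ is faithfully flat, and it is the identity of $R$
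modulo $\tau$.
Hence the restriction $\tilde E$ of $\tilde P$ to $\spec\tR$ is a
$G$-torsor. By Lemma~\ref{spread}(iii) its reduction modulo $\tau$ is $E$.

It remains to show that $\tilde E$ is generically trivial.
Since $\rho$ is a morphism over $A$ and $a$ vanishes on $T$, the morphism
$\rho$ sends $\spec B_U[1/a]$ into $U\smallsetminus T$.
So $\cD_U$ is good over $B_U[1/a]$.
By Lemma~\ref{cover}(i), the datum $\tilde\cD$ is good over the open subset
$a\neq0$ of $\tC$. In particular $\tilde P$ is a $G$-torsor over the whole
generic fibre $\tC_F\cong\pp^1_F$.

The section $\sigma$ gives an $\tA$-homomorphism
$B_U=\cO(U)[[\tau]]\to A[[\tau]]$, and so a section $\tilde\sigma\in\tC(\tA)$.
The composite
$$
\spec\tA\to\spec B_U\stackrel{\rho}{\to}U
$$
is the projection $\spec\tA\to\spec A$ followed by $\sigma$.
Therefore the fibre of $\tilde P$ at the $F$-point $\tilde\sigma_F$ is the
base change, from $F_0$ to $F$, of the fibre of $P$ at $\sigma_{F_0}$.
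It is trivial by Lemma~\ref{spread}(iv).
By Lemma~\ref{line}, $\tilde P$ is trivial over the function field of
$\tC_F$. This field is $\Frac\tR$, and the theorem follows.
\end{proof}

\section{Grothendieck's conjecture for the rings $uv=f$}\label{grothconj}

Let $A$ be a regular local ring and $f\in A$ a non-zero element.
The ring $A[u,v]/(uv-f)$ is flat over $A$ with integral generic fibre, so it
is a domain. It is Cohen--Macaulay, and it is smooth over $A$ outside the
subset $u=v=0$, which has codimension at least two. Hence it is normal.
We can now prove the result announced in the introduction. Note that it does
not require $R$ to be regular.

\begin{thm}\label{groth}
Let $A$ be an admissible local ring, for instance an unramified regular local
ring, and let $f\in A$ be non-zero.
Let $R$ be a local ring of $A[u,v]/(uv-f)$ and let $K$ be its field of
fractions.
Let $G$ be a reductive group scheme over $R$ such that $G_K\cong (G_0)_K$ for
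some reductive group scheme $G_0$ over $A$.
Then $G\cong(G_0)_R$, and the map
$$
H^1_{et}(R,G)\to H^1_{et}(K,G)
$$
has trivial kernel.
\end{thm}

\begin{proof}
Assume first that $G=(G_0)_R$, and let $E$ be a generically trivial
$G$-torsor over $R$.
Localizing $A$, we may assume that the maximal ideal of $R$ lies over the
maximal ideal $\m$ of $A$.
If $u$ or $v$ is a unit of $R$, then $R$ is a local ring of a smooth
$A$-scheme, and $E$ is trivial by Theorem~\ref{liu}.
Otherwise $f\in\m$ and $R$ is the ring of \ref{rings}.
By Theorem~\ref{lift}, $E$ is the reduction of a generically trivial torsor
$\tilde E$ over $\tR$.
The ring $\tR$ is admissible by Lemma~\ref{admis}.
So $\tilde E$ is trivial by Theorem~\ref{liu}, and hence so is $E$.

Now let $G$ be arbitrary. It suffices to show that $G\cong(G_0)_R$.
The scheme $I$ of isomorphisms from $(G_0)_R$ to $G$ has a $K$-point.
The adjoint group $G_0^{ad}$ acts freely on $I$, and the quotient
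$I/G_0^{ad}$ is \'etale locally constant over $R$ \cite[XXIV.1]{SGA}.
Since $R$ is normal and Noetherian, the connected components of this quotient
are finite and \'etale over $R$ \cite[X.5.14]{SGA}.
Thus the image of our $K$-point extends to an $R$-point of $I/G_0^{ad}$.
The fibre of $I$ over this point is a generically trivial $G_0^{ad}$-torsor.
It is trivial by the first part of the proof, so $I(R)\neq\emptyset$.
\end{proof}

\begin{cor}\label{ram}
Let $A$ be an admissible local ring of mixed characteristic and let
$f\in\m\smallsetminus\m^2$.
Then $R=\big(A[u,v]/(uv-f)\big)_{(\m,u,v)}$ is regular, and Grothendieck's
conjecture holds for every reductive group scheme over $R$ which is defined
over $A$. Moreover, a reductive group scheme over $R$ is split as soon as its
generic fibre is split.
\end{cor}

\begin{proof}
The element $uv-f$ is not in the square of the maximal ideal of
$A[u,v]_{(\m,u,v)}$, so $R$ is regular.
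The other assertions follow from Theorem~\ref{groth}; for the last one take
for $G_0$ the split group with the same root datum.
\end{proof}

\begin{ntt}
Take $A=\zz[z_1,\dots,z_n]_{(p,z_1,\dots,z_n)}$ and $f=p-g(z)$ with
$g\in(z_1,\dots,z_n)^2$. Then $R$ is the ring displayed in the introduction.
It is ramified of dimension $n+2$.
The ring $R/pR$ is a local ring of the hypersurface $uv+g(z)=0$, which is
reduced and singular at the origin.
If $R$ were admissible, the reduction of $R/pR$ would be regular.
So Theorem~\ref{liu} does not apply to $R$.
Among these rings are the local rings at the origin of
$\zz[x_1,y_1,\dots,x_r,y_r]/(p-\sum x_iy_i)$.
More generally, if $R_0=A/(f)$ is any regular hypersurface in an unramified
regular local ring, then Corollary~\ref{ram} applies to the ring obtained by
adding $uv$ to its equation, whatever the singularities of $R_0/pR_0$ may be.
\end{ntt}

\begin{cor}\label{quadric}
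Let $A$ be an admissible local ring and $G$ a reductive group scheme over $A$.
Let $q'$ be a non-zero quadratic form over $A$, possibly degenerate, and let
$Q$ be the projective quadric of the form $q=\mathbb{H}\perp q'$, where
$\mathbb{H}$ is the hyperbolic plane.
Then every generically trivial $G$-torsor over a non-empty open subset of $Q$
is locally trivial for the Zariski topology.
\end{cor}

\begin{proof}
Write $q=uv+q'(z_1,\dots,z_n)$.
At a point where $u$ or $v$ does not vanish, $Q$ is smooth over $A$, and
Theorem~\ref{liu} applies.
Any other point lies in a chart $z_i=1$.
Its local ring is a local ring of $A'[u,v]/(uv-f)$, where $A'$ is a local
ring of the polynomial ring over $A$ in the remaining $z_j$, and
$f=-q'|_{z_i=1}\neq0$.
The ring $A'$ is admissible, so Theorem~\ref{groth} applies.
\end{proof}

\begin{ntt}\label{limits}
The two hypotheses of Theorem~\ref{groth} are needed for the same step,
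the use of Lemma~\ref{line}. That lemma concerns a curve of genus zero and a
group which is constant along it.
For a general ramified ring, or for a group depending on $u$ and $v$, our
argument does not show that the lifted torsor is generically trivial, and we
claim nothing in these cases.
In particular, since twisting by an arbitrary torsor over $R$ leads to such
groups, we obtain the triviality of the kernel but not the injectivity of
$H^1_{et}(R,G)\to H^1_{et}(K,G)$.
\end{ntt}

\end{document}
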